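\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\alow}{\mathbf a}
\newcommand{\adag}{\alow^\dagger}

\title[The density of Juddian points]{An elementary proof of the density conjecture for Juddian points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Rudnick proved that, for any fixed level splitting, the couplings at which the quantum Rabi Hamiltonian has a doubly degenerate (Juddian) eigenvalue are dense, and they counted these couplings asymptotically. We give a short proof of their theorem which needs only a change of basis and calculus, and which yields a logarithmic error term. The proof counts the half-turns of a polygonal spiral in the plane. It uses neither eigenvalue perturbation theory nor any fact about Laguerre polynomials. Their theorem on pairs of Juddian eigenvalues follows from the same estimate.
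\end{abstract}

\maketitle

\section{Introduction}

A two-level atom interacting with one mode of a quantized field is described by the quantum Rabi Hamiltonian
\[
H_{g,\Delta}=\adag\alow+\Delta\sigma_z+g\sigma_x(\alow+\adag).
\]
Here $\adag,\alow$ are the ladder operators of the mode, $\sigma_x,\sigma_z$ are Pauli matrices, $2\Delta>0$ is the level splitting, and $g>0$ is the coupling. A multiple eigenvalue of $H_{g,\Delta}$ is called \emph{Juddian}. It has multiplicity two and equals $N-g^2$ for some integer $N\ge1$. By work of Ku\'s \cite{Kus}, it occurs exactly when $((2g)^2,\Delta^2)$ is a zero of a certain polynomial $P_N(x,y)$, the $N$-th constraint polynomial.

The density conjecture \cite[Conjecture 6.1]{RBW} asserts that the pairs $(g,\Delta)$ with a Juddian eigenvalue are dense. Kumar and Rudnick \cite[Theorem 1.1]{KR} proved this on each line of constant $\Delta$, together with an asymptotic count. The purpose of this note is to give a simpler proof of their theorem. We obtain it in the following form, which adds an error term to their asymptotic formula.

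\begin{thm}\label{thm:density}
Fix $\Delta>0$. For each fixed $\Gamma>0$, as $N\to\infty$,
\begin{multline*}
\#\{0<g\le\Gamma:\ N-g^2\text{ is a Juddian eigenvalue of }H_{g,\Delta}\}\\
=\frac4\pi\,\Gamma\sqrt N+O_{\Gamma,\Delta}(\log N).
\end{multline*}
In particular, the couplings $g$ for which $H_{g,\Delta}$ has a Juddian eigenvalue are dense in $(0,\infty)$.
\end{thm}

Kumar and Rudnick also found infinitely many parameters with two Juddian eigenvalues \cite[Theorem 1.2]{KR}. Our method recovers this, and shows that such parameters are dense on every constraint curve.

\begin{thm}\label{thm:two}
Fix $m\ge1$. For infinitely many $N>m$ one can choose pairwise distinct parameters $(g_N,\Delta_N)$ at which both $m-g_N^2$ and $N-g_N^2$ are Juddian eigenvalues. Moreover, among the parameters at which $m-g^2$ is Juddian, those with a second Juddian eigenvalue are dense.
\end{thm}

\subsection{About the proofs}

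The proof in \cite{KR}, the only earlier one we know of, starts from a determinant formula of Kimoto, Reyes-Bustos and Wakayama \cite{KRBW}. This exhibits the zeros of $x\mapsto P_N(x,y)$ as the eigenvalues of a tridiagonal matrix, which for $y=0$ are the zeros of a Laguerre polynomial. A slowly growing number of rows and columns is deleted, and Cauchy's interlacing theorem and Weyl's inequality are used to compare with the case $y=0$. The count itself then comes from Gawronski's theorem \cite{Gawronski} on the small zeros of Laguerre polynomials.

We count the zeros directly, for every $y$. Up to a constant factor, $P_N(x,y)$ is the first coordinate of a point obtained from $(1,0)$ by alternating vertical and horizontal shears. The angle through which the point turns increases with $x$, so counting zeros amounts to estimating this angle. After a rescaling of the horizontal axis, both shears in the $j$-th pair have size about $\sqrt{x/j}$. Because $\cos^2+\sin^2=1$, the pair turns the point by about $\sqrt{x/j}$, wherever the point lies. The total angle is therefore about
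\[
\sum_{j\le N}\sqrt{x/j}\sim2\sqrt{Nx}=4g\sqrt N,
\]
and there is one zero for each half-turn.

The only result about the model that we quote is Ku\'s's criterion, which is also the starting point of \cite{KR}. Two of the ingredients proved below are not new. First, Lemma~\ref{lem:shears} is equivalent to the determinant formula of \cite[Proposition 3.2 and Corollary 3.4]{KRBW}, and our proof is a compact version of the change of basis behind that formula. The first order form of the lemma corresponds to a bidiagonal factorization of the matrix at $y=0$, which appears in \cite[\S4.2]{BL}. Second, counting eigenvalues by a monotone angle is Pr\"ufer's method \cite{Prufer}. Its use for recurrences is classical, see \cite[Chapter 8]{Atkinson} and \cite[Chapter 4]{Teschl}, as is the device of rescaling to make the rotation nearly uniform. Our contribution is to apply this method to the constraint polynomials, where one short estimate replaces both the perturbation argument and Gawronski's theorem.

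\section{Preliminary results}

\subsection{Background on constraint polynomials}

For $N\ge1$, set $P^{(N)}_0=1$, $P^{(N)}_1=x+y-1$, and for $2\le k\le N$,
\begin{equation}\label{eq:Kus}
P^{(N)}_k=(kx+y-k^2)P^{(N)}_{k-1}-k(k-1)(N-k+1)\,x\,P^{(N)}_{k-2}.
\end{equation}
The constraint polynomial is $P_N=P^{(N)}_N$.

\begin{thm}[Ku\'s \cite{Kus}; see also {\cite[\S1]{KRBW}}]\label{thm:Kus}
Let $g,\Delta>0$ and $N\ge1$. Then $N-g^2$ is a Juddian eigenvalue of $H_{g,\Delta}$ if and only if $P_N(4g^2,\Delta^2)=0$.
\end{thm}

\subsection{A representation by shears}

Fix $N$, and put
\[
q_j=x+\frac{y}{N+1-j},\qquad 1\le j\le N.
\]
Starting from $(u_0,v_0)=(1,0)$, define
\begin{equation}\label{eq:shears}
v_j=v_{j-1}+q_ju_{j-1},\qquad u_j=u_{j-1}-\frac{v_j}{j},\qquad 1\le j\le N.
\end{equation}

\begin{lem}\label{lem:shears}
We have $P_N(x,y)=(-1)^N(N!)^2\,u_N$.
\end{lem}

\begin{proof}
We compute one determinant in two bases. Recall that the leading principal minors of a tridiagonal matrix $(a_{ij})$ satisfy $d_k=a_{kk}d_{k-1}-a_{k-1,k}a_{k,k-1}d_{k-2}$. On polynomials in $z$, consider the operators
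\[
\partial=\frac{d}{dz},\qquad K=N-z\partial,\qquad T=K(1-z)K-x(K+\partial).
\]
The monomials $e_k=z^{N-k}$, $1\le k\le N$, satisfy $Ke_k=ke_k$, and so
\[
Te_k=-k(k-1)e_{k-1}+(k^2-kx)e_k-(N-k)x\,e_{k+1}.
\]
Thus $T$ acts on the polynomials of degree less than $N$. In this basis the leading minors of $y-T$ obey \eqref{eq:Kus}, whence $P_N=\det(y-T)$.

Now use the basis $f_j=(z-1)^j$, $0\le j<N$. From
\[
Kf_j=(N-j)f_j-jf_{j-1},\qquad (K+\partial)f_j=(N-j)f_j
\]
we get
\[
(T-y)f_j=-j^2f_{j-1}+(N-j)\bigl[(2j+1-q_{j+1})f_j-(N-j-1)f_{j+1}\bigr].
\]
Taking the factor $N-j$ out of column $j$ gives $\det(T-y)=N!\,d_N$, where $d_0=1$ and
\[
d_{j+1}=(2j+1-q_{j+1})d_j-j^2d_{j-1}.
\]
On the other hand, eliminating $v_j=j(u_{j-1}-u_j)$ from \eqref{eq:shears} gives
\begin{equation}\label{eq:three}
(j+1)u_{j+1}=(2j+1-q_{j+1})u_j-ju_{j-1}.
\end{equation}
In both recurrences the last term is absent when $j=0$. Hence $d_j=j!\,u_j$, and the lemma follows.
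\end{proof}

\section{Proof of the density conjecture}

From now on $x,y\ge0$, and we write $\ell_N=\sum_{j=1}^N1/j$. We use three motions of the punctured plane: a vertical shear, a horizontal shear and a stretch. As the time $t$ increases, the polar angle $\varphi$ of the moving point changes at the rate $\dot\varphi=(u\dot v-v\dot u)/(u^2+v^2)$, namely
\begin{equation}\label{eq:speeds}
\begin{aligned}
A_t(u,v)&=(u,\,v+tu),&\qquad \dot\varphi&=\cos^2\varphi,\\
B_t(u,v)&=(u-tv,\,v),&\dot\varphi&=\sin^2\varphi,\\
S_t(u,v)&=(e^tu,\,v),&\dot\varphi&=-\sin\varphi\cos\varphi.
\end{aligned}
\end{equation}
In each case $|\dot\varphi|\le1$.

Step $j$ of \eqref{eq:shears} is $A_{q_j}$ followed by $B_{1/j}$. Performing these motions continuously, we trace a polygonal spiral from $(1,0)$ to $(u_N,v_N)$. Let $\theta_N(x,y)$ be the total angle through which it turns about the origin. By Lemma~\ref{lem:shears},
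\begin{equation}\label{eq:zeros}
P_N(x,y)=0\quad\Longleftrightarrow\quad\theta_N(x,y)\in\frac\pi2+\pi\Z.
\end{equation}

\begin{lem}\label{lem:monotone}
The function $\theta_N$ is continuous, and strictly increasing in each variable. Moreover, $0\le\theta_N(0,y)\le(1+y)\ell_N$.
\end{lem}

\begin{proof}
We obtain $\theta_N$ by starting at $\varphi=0$ and running the equations $\dot\varphi=\cos^2\varphi$ and $\dot\varphi=\sin^2\varphi$ alternately, for the times $q_1,1,q_2,\frac12,\dots,q_N,\frac1N$. The outcome of each run depends continuously on its initial value and its duration. It is strictly increasing in the initial value, because solutions cannot meet, and nondecreasing in the duration, because $\dot\varphi\ge0$. Every $q_j$ increases strictly with $x$ and with $y$, and so does the outcome $\arctan q_1$ of the first run. This proves the first assertion. For the second, note that at $x=0$ the total time is $(1+y)\ell_N$.
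\end{proof}

The next lemma says that two equal shears act on angles almost as a rotation does.

\begin{lem}\label{lem:rotation}
Let $h\ge0$. The motion $A_h$ followed by $B_h$ turns any nonzero point through an angle which differs from $h$ by at most $h^2$.
\end{lem}

\begin{proof}
Let $\psi$ be the polar angle at the moment between the two shears. The functions $\cos^2$ and $\sin^2$ are $1$-Lipschitz, and $|\dot\varphi|\le1$. So at time $t$ before that moment $\dot\varphi$ is within $t$ of $\cos^2\psi$, and at time $t$ after it $\dot\varphi$ is within $t$ of $\sin^2\psi$. The angle gained is therefore $h\cos^2\psi+h\sin^2\psi=h$, with an error of at most $2\int_0^ht\,dt=h^2$.
\end{proof}

\begin{prop}\label{prop:angle}
For fixed $x>0$ and $y\ge0$, as $N\to\infty$,
\[
\theta_N(x,y)=2\sqrt{Nx}+O_{x,y}(\log N).
\]
\end{prop}

\begin{proof}
While $(u,v)$ travels along the spiral, follow the rescaled point $(\kappa u,v)$. Here $\kappa=\sqrt{jx}$ during step $j$, and between steps we hold $(u,v)$ still and raise $\kappa$ continuously to its next value. Both points start at angle $0$, and their scalar product $\kappa u^2+v^2$ stays positive. Hence their total angles differ by less than $\pi/2$.

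For the rescaled point, step $j$ is $A_{q_j/\kappa}$ followed by $B_{\kappa/j}$. That is, it consists of $A_{\varepsilon_j}$, then $A_{h_j}$, then $B_{h_j}$, where
\[
h_j=\sqrt{\frac xj},\qquad\varepsilon_j=\frac{y}{(N+1-j)\sqrt{jx}}.
\]
By Lemma~\ref{lem:rotation}, the pairs $A_{h_j},B_{h_j}$ contribute $\sum_jh_j$ to the angle, with an error of at most $\sum_jh_j^2=x\ell_N$. The remaining motions are the shears $A_{\varepsilon_j}$, of total duration at most $y\ell_N/\sqrt x$, and the stretches between steps, of total duration $\log\sqrt N\le\ell_N$. By \eqref{eq:speeds}, they change the angle by no more than their duration. Altogether,
\[
\Bigl|\theta_N(x,y)-\sum_{j=1}^N\sqrt{\frac xj}\Bigr|\le\frac\pi2+\Bigl(x+\frac y{\sqrt x}+1\Bigr)\ell_N.
\]
Since $\sum_{j\le N}j^{-1/2}=2\sqrt N+O(1)$ and $\ell_N\le1+\log N$, we are done.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

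Put $X=4\Gamma^2$ and $y=\Delta^2$. By Theorem~\ref{thm:Kus}, we must count the $x\in(0,X]$ with $P_N(x,y)=0$. By \eqref{eq:zeros} and Lemma~\ref{lem:monotone}, these correspond bijectively to the points of $\frac\pi2+\pi\Z$ in the interval $(\theta_N(0,y),\theta_N(X,y)]$. By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:angle}, their number is
\[
\frac{\theta_N(X,y)-\theta_N(0,y)}{\pi}+O(1)=\frac4\pi\,\Gamma\sqrt N+O_{\Gamma,\Delta}(\log N).
\]
For $0<a<b$, subtracting the counts for $\Gamma=b$ and $\Gamma=a$ leaves $\frac4\pi(b-a)\sqrt N+O(\log N)$ couplings in $(a,b]$. This is positive for large $N$, which gives density.\qed

\begin{remark}
At $y=0$, equation \eqref{eq:three} is the Laguerre recurrence, so $u_N=L_N(x)$. The argument above then shows that $L_N$ has $\frac2\pi\sqrt{NX}+O_X(\log N)$ zeros in $(0,X]$. Thus the statement which \cite{KR} takes from \cite{Gawronski} is a special case of what we have proved.
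\end{remark}

\section{Proof of Theorem~\ref{thm:two}}

As in \cite[\S4]{KR}, we look for crossings along a branch of
\[
Z_m=\{(x,y):\ x,y>0,\ P_m(x,y)=0\}.
\]
Here we detect them with the angle $\theta_N$.

\subsection{Properties of $Z_m$}

\begin{lem}\label{lem:arc}
The set $Z_m$ is nonempty. Through each of its points passes the graph $\{(x,\eta(x)):x\in I\}\subset Z_m$ of a continuous function $\eta$ on an open interval $I$.
\end{lem}

\begin{proof}
We have $\theta_m(0,0)=0$. At $x=y=1$ we have $u_1=1-q_1<0$, so the angle exceeds $\pi/2$ after the first step, and it never decreases. Hence $\theta_m(t,t)=\pi/2$ for some $0<t<1$, and $(t,t)\in Z_m$.

Let $(x_0,y_0)\in Z_m$, $c=\theta_m(x_0,y_0)$ and $0<\delta<y_0$. By Lemma~\ref{lem:monotone},
\[
\theta_m(x,y_0-\delta)<c<\theta_m(x,y_0+\delta)
\]
for all $x$ in an open interval $I\subset(0,\infty)$ containing $x_0$. For $x\in I$ there is thus a unique $\eta(x)$ with $\theta_m(x,\eta(x))=c$, and it lies within $\delta$ of $y_0$. The same argument at any point of the graph, with $\delta$ arbitrarily small, shows that $\eta$ is continuous. The graph lies in $Z_m$ by \eqref{eq:zeros}.
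\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Take a graph as in Lemma~\ref{lem:arc} and any $a<b$ in $I$. By Proposition~\ref{prop:angle},
\[
\theta_N(b,\eta(b))-\theta_N(a,\eta(a))=2(\sqrt b-\sqrt a)\sqrt N+O(\log N),
\]
which exceeds $\pi$ for all large $N$. By \eqref{eq:zeros} and the intermediate value theorem, the arc above $[a,b]$ then contains a common zero of $P_m$ and $P_N$. By Theorem~\ref{thm:Kus}, both $m-g^2$ and $N-g^2$ are Juddian at the corresponding parameters.

The arc can be taken arbitrarily close to any given point of $Z_m$, which proves the density assertion. For the first assertion, take infinitely many disjoint intervals $[a_i,b_i]\subset I$, and choose $m<N_1<N_2<\cdots$ with $N_i$ large enough for the $i$-th interval. The resulting points lie on disjoint arcs, so they are distinct.\qed

\end{document}
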